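# Optimal Measurement-Induced Synthesis of Coherent Quantum Batteries from Mixed States

Claude

*Autonomous unpublished manuscript*

## Abstract

A measurement diagonal in the energy basis can conditionally raise both the energy and the coherence of a set of two-level systems (TLS). The best such measurement has been known for pure states, whereas TLS supplied by an environment are mixed. We solve the optimization for mixed states. In any dimension, the filter with the largest relative entropy of coherence at given energy and success probability is unique and follows from an explicit monotone iteration. For $N$ identical TLS, we find the exact limits on energy, coherence and TLS consumption for all adaptive repeat-until-success strategies, and one protocol attains them together. Both gains can be proportional to $N$ at every excitation probability below one half. In a single run, a threshold measurement of the excitation number maximizes the energy and, below half filling, misses the maximal coherence by an amount that does not grow with $N$. This gives the optimal coherence of a large battery up to a bounded term.

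## Introduction

Quantum thermodynamics treats superposition of energy eigenstates as a resource alongside energy itself [1, 2]. A quantum battery [3] may therefore be asked to store both. A cold bath can leave a TLS with a little of each [4], which raises the question of how well many such TLS can be combined into one strongly charged, coherent battery.

Gumberidze, Kolář and Filip [5] showed that a measurement diagonal in the energy basis can do this conditionally. Their protocol removes the common ground state of $N$ TLS and is repeated until it succeeds. Its energy gain is at most one level spacing, and for weakly excited pure TLS it produces coherence $\ln N$. For a pure pair, the coherence grows only if the excitation probability is below about $0.18$. They also considered generalized and pairwise measurements, and left the general optimization to numerical work. The pairwise scheme was developed in Ref. [6].

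The closest later result is that of Stárek *et al.* [7]. At fixed success probability, they found the filters of maximal energy for all states and the filters of maximal coherence for pure states. They noted that the latter solution does not extend directly to mixed states, for which they used a quadratic Tsallis quantifier instead. Other work concerns the largest $l_1$-norm of coherence [8], probabilistic distillation of maximally coherent states [9], and filters that optimize a fidelity at no energy cost [10].

In this paper, we treat mixed states with the coherence measure of Ref. [5]. Our main result determines the optimal filter for a mixed state of any dimension (Result 1). For $N$ TLS, we then find the exact optimum over all repeat-until-success strategies (Result 2) and the trade-off available in a single run (Results 3 and 4).

Several tools are borrowed. The filtered coherence has the form of the coherent information of a generalized dephasing channel, whose concavity and additivity are due to Devetak and Shor [11]. Our iteration is a clipped version of the quantum Blahut–Arimoto algorithm [12], and its error estimate is the usual mirror-descent argument [13]. Comparing optimizers through an order-preserving structure is in the spirit of Topkis [14]. Local filtering and projection on a fixed excitation number go back to entanglement concentration [15]. As in Ref. [5], we do not count the cost of erasing the measurement record.

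## Coherently charging a battery in an arbitrary mixed state

The first subsection expresses the quantities of interest through the filtered populations. The second finds the optimal filter.

### Energy, coherence and filters

The battery has Hamiltonian $\hat H=\sum_x\mathcal E_x|x\rangle\langle x|$ and initial state $\hat\rho_i$, with populations $r_x=\langle x|\hat\rho_i|x\rangle>0$. Its coherence in the basis $\{|x\rangle\}$ is [2]

$$C(\hat\rho)=S(\hat\rho_{diag})-S(\hat\rho), \tag{1}$$

where $S$ is the von Neumann or Shannon entropy, with natural logarithms.

A successful measurement applies a filter $\hat M=\sum_xm_x|x\rangle\langle x|$. Phases affect neither energy nor coherence, so we take $0\le m_x\le1$. We describe the filter by the weights $w_x=m_x^2r_x$, which range over the box $0\le w\le r$. Inequalities between vectors are meant componentwise. The success probability, final state and final energy are

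$$p_s=\sum_xw_x,\qquad \hat\rho_f=\frac{\hat M\hat\rho_i\hat M}{p_s},\qquad E_f=\frac1{p_s}\sum_x\mathcal E_xw_x. \tag{2}$$

We write $C_f=C(\hat\rho_f)$, and $\Delta E$, $\Delta C$ for the gains over the initial values.

Choose unit vectors with $\langle\phi_x|\phi_y\rangle=\langle x|\hat\rho_i|y\rangle/\sqrt{r_xr_y}$, and work in their span. Let $\hat\phi_x=|\phi_x\rangle\langle\phi_x|$ and $\hat V=\sum_x\sqrt{w_x}\,|\phi_x\rangle\langle x|$. Then $\hat V^\dagger\hat V=\hat M\hat\rho_i\hat M$ has the same nonzero eigenvalues as $\hat V\hat V^\dagger=\hat\sigma_w$, where $\hat\sigma_w=\sum_xw_x\hat\phi_x$. Hence

$$p_sC_f=F(w)\equiv-\sum_xw_x\ln w_x+{\rm Tr}\,\hat\sigma_w\ln\hat\sigma_w. \tag{3}$$

The function $F$ is continuous and homogeneous of degree one. In terms of the final populations $q=w/p_s$, we have $C_f=F(q)$.

For a strictly positive vector $v$, define

$$L_x(v)=\langle\phi_x|\ln\hat\sigma_v|\phi_x\rangle,\qquad f_x(v)=L_x(v)-\ln v_x=\frac{\partial F}{\partial v_x}. \tag{4}$$

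Let $D(A\|B)={\rm Tr}A(\ln A-\ln B)$, also for unnormalized arguments. Substitution gives the identity

$$F(w)=\sum_xw_xf_x(v)-D(w\|v)+D(\hat\sigma_w\|\hat\sigma_v). \tag{5}$$

Klein's inequality, and data processing for the channel $x\mapsto\hat\phi_x$, give

$$\sum_x(w_x-v_x)\le D(\hat\sigma_w\|\hat\sigma_v)\le D(w\|v). \tag{6}$$

Thus $F(w)\le\sum_xw_xf_x(v)$, with equality at $v=w$, so $F$ is concave. Together with homogeneity, this gives $F(w)+F(w')\le F(w+w')$. Accepting several outcomes therefore never yields a higher average coherence than a single filter with the same $p_s$ and $E_f$.

### The optimal filter

We call $\hat\rho_i$ *connected* if any two basis states are linked by a chain of nonzero matrix elements. Any product of TLS with nonzero coherence is connected. For real $\lambda$ and $\mu$, set $a_x=\mu\mathcal E_x-\lambda$ and

$$\Phi(w)=F(w)+\sum_xa_xw_x=p_s(C_f+\mu E_f-\lambda),\qquad T(w)_x=\min\left\{r_x,\;e^{L_x(w)+a_x}\right\}. \tag{7}$$

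**Result 1.** *Let $\hat\rho_i$ be connected. Start from $w^{(0)}=r$ and iterate $w^{(j+1)}=T(w^{(j)})$.*

*(a) The iterates decrease to a vector $w^*$ that maximizes $\Phi$ on the box, and $\Phi(w^{(j)})\ge\Phi(w^*)-1/j$.*

*(b) If $w^*\ne0$, it is strictly positive and is the greatest fixed point of $T$. It maximizes $C_f$ at its own values of $p_s$ and $E_f$.*

*(c) For every $(p_s,E_f)$ in the interior of the attainable set, the filter of maximal coherence is unique. It equals $sw^*$ for suitable $\lambda,\mu$ and $0<s\le1$, with $s=1$ unless $\Phi(w^*)=0$.*

*(d) If only $p_s\in(0,1)$ is prescribed, (c) holds with $\mu=0$. The optimal filters are then nested: every $m_x$ is a nondecreasing function of $p_s$.*

For a pure state, $\hat\sigma_w$ is the number $p_s$. At $\mu=0$, Eq. (7) then cuts all populations off at a common level, which is the solution of Ref. [7]. For a mixed state, each basis vector has its own level $e^{L_x-\lambda}$. By (d), one sequence of weak filters passes through the optimum for every success probability.

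We prove Result 1 in five steps.

*Step 1: order.* The logarithm is operator monotone, so $0<w\le v$ implies $L_x(w)\le L_x(v)$ and $T(w)\le T(v)$. Since $T(r)\le r$, the iterates decrease to a limit $w^*$. Induction on $j$ also gives the comparison rule

$$0<w\le T(w)\quad\Longrightarrow\quad w\le w^*. \tag{8}$$

We shall also use $L_x(sw)=L_x(w)+\ln s$.

*Step 2: convergence.* Define

$$K(w\|v)=D(w\|v)-\sum_x(w_x-v_x)\ge0,\qquad \Psi_v(w)=\sum_xw_x[f_x(v)+a_x]-K(w\|v).$$

Equations (5) and (6) state that $\Psi_v(w)\le\Phi(w)\le\Psi_v(w)+K(w\|v)$. With $v'=T(v)$, direct calculation gives, for every $w$ in the box,

$$\Psi_v(v')-\Psi_v(w)-K(w\|v')=\sum_x(v'_x-w_x)\left[L_x(v)+a_x-\ln v'_x\right]\ge0.$$

The sign holds because the bracket is nonnegative and vanishes unless $v'_x=r_x$. Therefore

$$\Phi(v')\ge\Phi(w)-K(w\|v)+K(w\|v'). \tag{9}$$

Taking $w=v$ shows that $\Phi$ does not decrease along the iteration. Summing Eq. (9) over $j$ steps then gives $j[\Phi(w)-\Phi(w^{(j)})]\le K(w\|r)\le1$. By continuity, $w^*$ is a maximizer. This proves (a).

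*Step 3: nonzero maximizers are positive fixed points.* Suppose a maximizer $w\neq0$ has a zero entry. By connectedness, there are $x,y$ with $w_x=0<w_y$ and $\langle\phi_x|\phi_y\rangle\ne0$. Raise $w_x$ to $\delta>0$. The derivative of $F$ with respect to $\delta$ is

$$\langle\phi_x|\ln(\hat\sigma_w+\delta\hat\phi_x)|\phi_x\rangle-\ln\delta\;\ge\;\langle\phi_x|\ln(\hat\phi_x+R\hat\phi_y)|\phi_x\rangle,\qquad R=w_y/\delta.$$

Logarithms are taken on the supports. The inequality follows from operator monotonicity by adding a vanishing multiple of the identity.

As $R\to\infty$, one eigenvalue of $\hat\phi_x+R\hat\phi_y$ grows as $R$, and its eigenvector tends to $|\phi_y\rangle$. The other nonzero eigenvalue, if present, tends to $1-|\langle\phi_x|\phi_y\rangle|^2>0$. The derivative therefore tends to $+\infty$ as $\delta\to0$, contradicting maximality.

Hence $w>0$. Maximality now requires $f_x(w)+a_x\ge0$, with equality wherever $w_x<r_x$. This is the equation $w=T(w)$. Together with Eqs. (7) and (8), it proves (b) and shows that $w\le w^*$.

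*Step 4: nonzero maximizers are proportional.* Let $w\ne0$ be a maximizer and put $s=\min_xw_x/w^*_x$. If $s=1$, then $w=w^*$. If $s<1$, take an $x$ attaining the minimum. There $w_x<r_x$, and so

$$\ln w_x=L_x(w)+a_x\ge L_x(sw^*)+a_x\ge\ln(sw_x^*)=\ln w_x.$$

Thus $L_x(w)=L_x(sw^*)$. For $A=\hat\sigma_{sw^*}\le B=\hat\sigma_w$, we have

$$\ln B-\ln A=\int_0^\infty\left[(A+\tau)^{-1}-(B+\tau)^{-1}\right]d\tau.$$

The integrand is positive semidefinite, so its expectation in $|\phi_x\rangle$ vanishes for every $\tau$. Multiplying by $\tau^2$ and letting $\tau\to\infty$ gives

$$\sum_y(w_y-sw^*_y)\,|\langle\phi_x|\phi_y\rangle|^2=0.$$

All terms are nonnegative, so the minimum is also attained at every $y$ linked to $x$. Connectedness gives $w=sw^*$. Finally, $\Phi(w^*)=\Phi(w)=s\Phi(w^*)$ forces $\Phi(w^*)=0$.

*Step 5: multipliers.* The optimal value of $F$ is a concave function of the linear constraints $(p_s,p_sE_f)$. At an interior point it has a supergradient $(\lambda,-\mu)$, and every optimal filter there maximizes the corresponding $\Phi$. Step 4 applies, and $p_s$ fixes $s$. This proves (c). The same argument with $p_s$ alone gives the first claim of (d).

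For nesting, let $w,w'$ be optimal at $p_s<p_s'$. Concavity gives $\lambda\ge\lambda'$. If $\lambda=\lambda'$, then $w$ and $w'$ are proportional. Otherwise $\Phi_{\lambda'}(w)>\Phi_\lambda(w)\ge0$, so $w'=w^*(\lambda')$. Since $T$ is nonincreasing in $\lambda$, we obtain $w'\ge w^*(\lambda)\ge w$. ∎

## Synthesizing the $N$-TLS battery from mixed states

We now specialize to identical TLS. We first allow unlimited repetition and then restrict the protocol to a single run.

Each TLS has gap $E$ and starts in the state $\hat\rho_p$, where, in the basis $\{|g\rangle,|e\rangle\}$,

$$\hat\rho_t=\begin{pmatrix}1-t&\epsilon\sqrt{t(1-t)}\\ \epsilon\sqrt{t(1-t)}&t\end{pmatrix},\qquad0<p<1,\quad0<\epsilon\le1. \tag{10}$$

Up to a phase, this covers every TLS state with nonzero coherence, including the dephased and spontaneously decayed states of Ref. [5]. With $h$ the binary entropy, the coherence of $\hat\rho_t$ is

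$$c(t)=h(t)-h\!\left(\frac{1+\sqrt{1-4(1-\epsilon^2)t(1-t)}}2\right). \tag{11}$$

This function is symmetric about $1/2$. It is concave because $F$ is, and strictly concave because it is analytic on $(0,1)$ and not affine. Hence $c'(t)>0$ for $t<1/2$.

Basis states are now bit strings $x$ with $k$ excitations. The $|\phi_x\rangle$ are products of two vectors $|\phi_0\rangle,|\phi_1\rangle$ with overlap $\epsilon$. If the final populations $q$ have mean excitation number $Nt$, then $E_f=NE(t-\tfrac12)$.

Let $\pi_u(x)=u^k(1-u)^{N-k}$ and $\hat\sigma_u=(1-u)\hat\phi_0+u\hat\phi_1$. The logarithm of a tensor product is a sum, so $f_x(\pi_u)=Nc(u)+c'(u)(k-Nu)$. Equation (5) becomes, for any $u\in(0,1)$,

$$F(q)=N\left[c(u)+c'(u)(t-u)\right]-D(q\|\pi_u)+D(\hat\sigma_q\|\hat\sigma_u^{\otimes N}). \tag{12}$$

Taking $u=t$ and using Eq. (6) gives

$$Nc(t)-D(q\|\pi_t)\le F(q)\le Nc(t). \tag{13}$$

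The upper bound is the additivity property of Ref. [11] in the present setting.

### Optimal repeat-until-success strategy

A general strategy uses two moves. It can take a fresh TLS from the bath, or it can measure the TLS it holds with any Kraus operators diagonal in the product basis. It stops with probability one, names $N$ of its TLS as the battery, and discards the rest. Every choice may depend on earlier outcomes. Recycling a TLS through the bath amounts to discarding it and taking a fresh one.

Let $t$ and $\bar C$ be the excitation fraction and coherence of the battery, averaged over the measurement records. Let $\bar n$ be the mean number of TLS taken.

**Result 2.** *Every strategy satisfies*

$$\bar C\le Nc(t),\qquad\bar n\ge Nt/p. \tag{14}$$

*For every $N$ and every $t\in[p,1]$, one strategy attains both bounds.*

For the first bound, fix a record. The state of all TLS taken has matrix elements $\epsilon^{|x-y|}z_xz_y^*$ for some amplitudes $z_x$, where $|x-y|$ is the Hamming distance. After the partial trace, the battery has elements $\epsilon^{|x-y|}\sqrt{q_xq_y}\,\Gamma_{xy}$, with $\Gamma$ positive semidefinite and $\Gamma_{xx}=1$.

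Entrywise multiplication by $\Gamma$ is a channel that fixes diagonal states and preserves populations. It cannot increase $C(\hat\rho)=D(\hat\rho\|\hat\rho_{diag})$. The coherence for this record is therefore at most $F(q)$. Equation (13) and concavity of $c$ give the bound on $\bar C$.

For the second bound, note that diagonal measurements followed by an energy readout have classical statistics. The $j$-th TLS behaves as an independent bit $X_j$ with mean $p$. Let $n$ be the number of TLS taken. The event $n\ge j$ is decided before the $j$-th TLS is touched, so it is independent of $X_j$. The battery cannot contain more excitations than were taken, and hence

$$Nt\le\sum_j\langle X_j\,1_{n\ge j}\rangle=p\,\bar n.$$

To attain both bounds, apply to each fresh TLS the filter

$$\hat M=|e\rangle\langle e|+\sqrt{\frac{p(1-t)}{t(1-p)}}\;|g\rangle\langle g|. \tag{15}$$

It succeeds with probability $p/t$ and then gives $\hat\rho_t$. Keep the successes and recycle only the failures until $N$ TLS are stored. The battery is $\hat\rho_t^{\otimes N}$, and $\bar n=Nt/p$. ∎

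Product filters already appear in Refs. [5, 7]. Result 2 shows that no collective or adaptive strategy improves on them once repetition is allowed. It also shows that energy and coherence can be raised together *if and only if* $p<1/2$. In that case, $t=1/2$ gives

$$\Delta E=NE\left(\tfrac12-p\right),\qquad\Delta C=N\left[\ln2-h\!\left(\tfrac{1+\epsilon}2\right)-c(p)\right]. \tag{16}$$

The global projector of Ref. [5] has $t=p/p_s$ and $\bar n=N/p_s$, so it saturates the consumption bound but not the coherence bound. For a pair with $p\to0$, it gives coherence $\ln2-h(\frac{1+\epsilon^2}2)$. At the same energy and consumption, Eq. (15) gives $2[\ln2-h(\frac{1+\epsilon}2)]$. This is twice as much for pure TLS, and larger by a factor asymptotic to $2/\epsilon^2$ under strong dephasing.

### Optimal charging in a single run

Suppose now that exactly $N$ TLS are measured once. Let $C_{opt}(p_s)$ be the largest coherence at success probability $p_s$, and let $d(t\|p)$ be the binary relative entropy.

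We need the binomial distribution $b_t(k)=\binom Nkt^k(1-t)^{N-k}$ and the numbers $\beta_k=\ln b_{k/N}(k)$. They obey $\ln b_t(k)=\beta_k-Nd(k/N\|t)$ and $\beta_0=\beta_N=0$. For $0<k<N$, the standard bounds on binomial coefficients [16] read

$$[8k(1-k/N)]^{-1/2}\le e^{\beta_k}\le[2\pi k(1-k/N)]^{-1/2}. \tag{17}$$

**Result 3.** *(a) Let $p<1/2$ and $0<p_s<1$. The coefficients of the filter attaining $C_{opt}(p_s)$ depend only on $k$ and satisfy $0<m_0\le m_1\le\dots\le m_N$. This filter has $\Delta C>0$ and $\Delta E>0$.*

*(b) Every filter with final excitation fraction $t$ obeys $C_f\le Nc(t)$ and $p_s\le e^{-Nd(t\|p)}$. If $Nt$ is an integer, the projector on $k=Nt$ achieves*

$$C_f\ge Nc(t)-\tfrac12\ln(2N),\qquad p_s\ge\frac{e^{-Nd(t\|p)}}{\sqrt{2N}}. \tag{18}$$

In (a), positivity and permutation symmetry follow from Result 1. For the ordering, let $\theta=p/(1-p)<1$, let $\tilde x$ be $x$ with its first bit flipped, and put $w'_x=\theta w^*_{\tilde x}$. Then $w'\le r$. Some unitary exchanges $|\phi_0\rangle$ and $|\phi_1\rangle$, so $L_x(w')=L_{\tilde x}(w^*)+\ln\theta$. Since $\mu=0$, it follows that $w'\le T(w')$, and Eq. (8) gives $w'\le w^*$. For strings with first bit $1$, this says $m_{k-1}\le m_k$.

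Next, the constant weights $w_x=p^N$ lie in the box and give $C_f=Nc(1/2)$ at $p_s=(2p)^N$. Smaller $p_s$ are reached by scaling these weights, and larger $p_s$ by mixing them with $r$. Concavity of $F$ gives $\Delta C>0$ in both cases. Equation (13) then requires $c(t)>c(p)$, so $t>p$.

In (b), $q\le\pi_p/p_s$ implies

$$\ln(1/p_s)\ge D(q\|\pi_p)=D(q\|\pi_t)+Nd(t\|p).$$

The projector gives the uniform distribution $q^{(k)}$ on strings with $k$ excitations. It has $p_s=b_p(k)$ and $D(q^{(k)}\|\pi_t)=-\beta_k\le\frac12\ln(2N)$. Equation (13) completes the proof. ∎

Because $m_0>0$, removing the ground state completely never maximizes the coherence. Part (b) also shows where collective measurements help. For $p<t<1$, a product filter reaching $Nc(t)$ has $p_s\le(p/t)^N$. Since $d(t\|p)<\ln(t/p)$, the collective projector succeeds exponentially more often, at only a logarithmic loss of coherence.

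### Near-optimality of the threshold measurement

The *threshold filter* blocks all $k<J$, transmits all $k>J$, and transmits a fraction $\alpha\in(0,1]$ of the population at $k=J$. The value of $p_s$ fixes $J$ and $\alpha$, independently of $\epsilon$. This filter maximizes the energy at given $p_s$ [7]. It is a projector for $\alpha=1$, and the global projector of Ref. [5] is the case $J=\alpha=1$.

Denote its final excitation fraction by $t$ and its coherence by $C_{th}$. Set $\ell=1+Nt-J\ge1$ and $\ln^+z=\max\{0,\ln z\}$.

**Result 4.** *For all $N$, $p$, $\epsilon$ and $p_s$ such that $t<1/2$,*

$$0\le C_{opt}(p_s)-C_{th}\le8+\ln\frac1\epsilon+\ln^+\frac1{c'(t)}. \tag{19}$$

*If also $p_s<1/2$, then with $B=Nc(t)+\ln\ell-\frac12\ln(Nt+1)$,*

$$B-2.8\le C_{th}\le C_{opt}(p_s)\le B+5.2+\ln\frac1\epsilon+\ln^+\frac1{c'(t)}. \tag{20}$$

The proof has four steps. The first controls the effect of mixedness, and the others are classical estimates.

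*Step 1: coherence at fixed excitation number.* We claim that

$$F(q^{(k)})\le Nc(k/N)+\beta_k+A,\qquad A=\ln\frac{\sqrt{4\pi/3}}{\epsilon}. \tag{21}$$

For $k=0$ or $N$ this is immediate. Otherwise put $u=k/N$, $\hat\tau=\hat\sigma_{q^{(k)}}$ and $\hat\sigma=\hat\sigma_u^{\otimes N}$. By Eq. (12), it suffices to show $D(\hat\tau\|\hat\sigma)\le A$.

The relative entropy is at most the sandwiched Rényi divergence of order two [17]:

$$D(\hat\tau\|\hat\sigma)\le\ln Y,\qquad Y={\rm Tr}\,\hat\tau\hat\sigma^{-1/2}\hat\tau\hat\sigma^{-1/2}.$$

For one TLS with populations $u_0=1-u$ and $u_1=u$, the polar decomposition of $\hat V$ gives $\langle\phi_i|\hat\sigma_u^{-1/2}|\phi_j\rangle=(\hat\rho_u^{1/2})_{ij}/\sqrt{u_iu_j}$. Define the stochastic matrix $W(j|i)=|(\hat\rho_u^{1/2})_{ij}|^2/u_i$. Then

$$Y=\sum_{x,y}q^{(k)}_xq^{(k)}_y\frac{W^{\otimes N}(y|x)}{\pi_u(y)}=e^{-\beta_k}\Pr(k'=k),$$

where $k'$ counts the excitations after $W$ acts on each bit of a string with $k$ excitations.

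With $\chi=\sqrt{\det\hat\rho_u}\le1/2$, we have $\hat\rho_u^{1/2}=(\hat\rho_u+\chi\hat1)/\sqrt{1+2\chi}$. Hence $W(1|0)=\gamma u$ and $W(0|1)=\gamma(1-u)$, where $\gamma=\epsilon^2/(1+2\chi)\in[\epsilon^2/2,1]$. So $k'$ is a sum of independent bits with total variance

$$\kappa=Nu(1-u)\gamma(2-\gamma)\ge\tfrac34\epsilon^2Nu(1-u).$$

The characteristic function of $k'$ has modulus at most $e^{-2\kappa\sin^2(\vartheta/2)}\le e^{-2\kappa\vartheta^2/\pi^2}$ for $|\vartheta|\le\pi$. Fourier inversion gives $\Pr(k'=k)\le\sqrt{\pi/(8\kappa)}$. With Eq. (17), we obtain $Y\le\sqrt{4\pi/3}/\epsilon$, which proves Eq. (21).

*Step 2: comparison of excitation numbers.* Let $Q^\circ$ be the distribution of $k$ after the threshold filter. Let $Q$ be its distribution after any other filter with the same $p_s$ and with final populations $q$. Then $Q_k\le Q_k^\circ$ for $k>J$, and $Q_k\ge Q^\circ_k=0$ for $k<J$. Therefore

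$$\delta\equiv Nt-\sum_kkQ_k=\sum_k|Q^\circ_k-Q_k|\,|k-J|\ge0.$$

It follows that $\sum_kQ_k|k-J|\le\ell-1+\delta$, and hence

$$\sum_kQ_k|k-Nt|\le2\Lambda,\qquad\Lambda=\ell+\delta\ge1. \tag{22}$$

Equation (12) with $u=p$, together with $D(q\|\pi_p)\le\ln(1/p_s)$, shows that every filter obeys

$$c'(p)\frac{\Delta E}E-\ln\frac1{p_s}\le\Delta C\le c'(p)\frac{\Delta E}E. \tag{23}$$

Here $c'(p)>0$, because $p\le t<1/2$. Since $\delta\ge0$, we get $C_{opt}-C_{th}\le\ln(1/p_s)$. This proves Eq. (19) for $p_s\ge1/2$. From now on, assume $p_s<1/2$.

*Step 3: upper bound.* Averaging $q$ over permutations preserves $Q$ and does not lower $F$. We may therefore take $q=\sum_kQ_kq^{(k)}$. Concavity of the von Neumann entropy gives $F(q)\le S(Q)+\sum_kQ_kF(q^{(k)})$. Using Eq. (21) and the tangent to $c$ at $t$,

$$F(q)\le Nc(t)-c'(t)\delta+A+S(Q)+\sum_kQ_k\beta_k. \tag{24}$$

The Gibbs variational inequality and Eq. (22) give

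$$S(Q)+\sum_kQ_k\beta_k\le2+\ln Z,\qquad Z=\sum_ke^{\beta_k-|k-Nt|/\Lambda}.$$

Put $j=1+\min\{k,N-k\}$ and $\nu=Nt+1$. Equation (17) gives $e^{\beta_k}\le j^{-1/2}$, and $t<1/2$ gives $|k-Nt|\ge|j-\nu|$. Each $j$ occurs at most twice. Splitting the sum at $j=\nu/2$,

$$Z\le2\left[\sqrt{\frac2\nu}\,(2\Lambda+1)+\sqrt{2\nu}\;e^{-\nu/(2\Lambda)}\right]\le2\sqrt2\left(3+\frac2e\right)\frac\Lambda{\sqrt\nu}<\frac{11\Lambda}{\sqrt\nu},$$

where we used $e^{-z}\le1/(ez)$.

Finally, $\Lambda\le\ell(1+\delta)$, and $\ln(1+\delta)-c'(t)\delta\le\ln^+[1/c'(t)]$ for all $\delta\ge0$. Since $2+\ln11+\frac12\ln(4\pi/3)<5.2$, Eq. (24) gives the upper bound in Eq. (20).

*Step 4: lower bound.* By Eq. (13),

$$C_{th}\ge Nc(t)-D(Q^\circ\|b_t)=Nc(t)+S(Q^\circ)+\sum_kQ^\circ_k\beta_k-N\sum_kQ_k^\circ\,d(k/N\|t). \tag{25}$$

We estimate the last three terms in turn.

The sequence $Q^\circ$ is log-concave. Thus $\sum_{i'\ge i}Q^\circ_{i'}/Q^\circ_i$ is nonincreasing in $i$ on its support, and for $j$ in the support

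$$\sum_{i\ge j}\sum_{i'\ge i}Q^\circ_{i'}\le\frac1{Q^\circ_j}.$$

The left side equals $\ell$ for $j=J$ and $\ell-1$ for $j=J+1$. Both $Q_J^\circ$ and $Q^\circ_{J+1}$ are therefore at most $2/\ell$. A binomial median is at least $\lfloor Np\rfloor$ [18], so $p_s<1/2$ implies $J\ge\lfloor Np\rfloor$. Hence $Q^\circ$ is nonincreasing from $J+1$ onward, and $S(Q^\circ)\ge\ln(\ell/2)$.

Equation (17) gives $\beta_k\ge-\frac12\ln[8(k+1)]$. By Jensen's inequality, $\sum_kQ^\circ_k\beta_k\ge-\frac12\ln[8(Nt+1)]$.

The ratio $Q_k^\circ/b_t(k)$ is also log-concave, so it is at least one exactly on an interval $[k_1,k_2]$. Consequently

$$\sum_k[Q_k^\circ-b_t(k)](k-k_1)(k-k_2)\le0.$$

The two distributions have the same mean, so the variance of $Q^\circ$ is at most $Nt(1-t)$. Since $d(u\|t)\le(u-t)^2/[t(1-t)]$, the sum subtracted in Eq. (25), including its factor $N$, is at most $1$.

As $1+\ln2+\frac12\ln8<2.8$, this proves the lower bound in Eq. (20), and with it Eq. (19). ∎

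### Gains of a large battery

Fix $p<1/2$ and $\epsilon$, and let $N\to\infty$.

First let $p_s\in(0,1)$ be constant, and let a standard normal variable exceed $z$ with probability $p_s$. For the threshold filter, $Nt$ is the average of the binomial quantile function over its upper fraction $p_s$.

For a standardized sum of $N$ independent copies of $X$, the $L^1$ distance of its distribution function from the normal one is at most $\langle|X-\langle X\rangle|^3\rangle/(\sqrt N\,{\rm Var}(X)^{3/2})$ [19]. The binomial quantile function is therefore within $L^1$ distance $1$ of the normal one with the same mean and variance. With Eq. (23), the optimal gains are

$$\frac{\Delta E}E=\frac{e^{-z^2/2}}{p_s}\sqrt{\frac{Np(1-p)}{2\pi}}+O(1),\qquad\Delta C=c'(p)\frac{\Delta E}E+O(1), \tag{26}$$

and the threshold filter achieves both. Even a run that succeeds with probability $0.99$ thus yields gains growing as $\sqrt N$.

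Next let $p_s=e^{-N\xi}$ with $0<\xi<d(\frac12\|p)$. Define $t_\xi\in(p,\frac12)$ by $d(t_\xi\|p)=\xi$, and put $d'=\ln\frac{t_\xi(1-p)}{p(1-t_\xi)}$. Result 3(b) and Eq. (17) give $J/N\to t_\xi$. Beyond $J$ the binomial probabilities decay at least geometrically, so $\ell=O(1)$ and $p_s$ is within a constant factor of $b_p(J)$. Equation (17) then gives

$$N\xi=Nd(J/N\|p)+\tfrac12\ln N+O(1),\qquad\text{so}\qquad J=Nt_\xi-\frac{\ln N}{2d'}+O(1).$$

Substitution into Eq. (20) yields

$$C_{opt}(e^{-N\xi})=Nc(t_\xi)-\frac12\left[1+\frac{c'(t_\xi)}{d'}\right]\ln N+O(1). \tag{27}$$

## Conclusions and Outlook

We have determined the optimal diagonal measurement for charging a battery from any connected mixed state. It follows from the greatest fixed point of the map in Eq. (7), which extends the pure-state solution of Ref. [7] to mixed states without changing the coherence measure.

For $N$ identical TLS, the bounded energy gain of the global projector of Ref. [5] is replaced by optimal gains in both energy and coherence. They are of order $\sqrt N$ at fixed success probability and of order $N$ with repetition. With repetition, local filters are exactly optimal in coherence and consumption. In a single run, collective measurements improve the success probability exponentially, and a threshold on the excitation number is optimal up to Eq. (19).

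Three limitations remain. At finite $N$, the exact single-run optimum is given by a convergent iteration rather than a closed formula. The constant in Eq. (19) is not optimized, and for $t\ge1/2$ the single-run trade-off is fixed only up to the logarithmic terms of Eq. (18). Finally, Eq. (1) counts superpositions within degenerate levels, as in Refs. [5–7]. Optimizing only the coherence between different total energies is a separate problem.
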